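\documentclass[paper=a4,english,fontsize=11pt,parskip=half,abstract=true]{scrartcl}
\usepackage{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=20mm,right=20mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\pcore}{\mathrm{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\IBr}{\mathrm{IBr}}

\title{A short proof that groups of $p$-central type are solvable}
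\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle

\begin{abstract}\noindent
Suppose that a $G$-invariant irreducible $p$-Brauer character of a normal subgroup $Z$ of a finite group $G$ lies under only one irreducible Brauer character of $G$. Then $G/Z$ is solvable by work of Navarro--Späth--Tiep ($p\ne5$) and Sambale ($p=5$). We give a short, computer-free proof for all primes. It uses neither of these papers, nor the Howlett--Isaacs theorem, which is a special case. From the classification of finite simple groups we need the orders of the Schur multipliers and Guralnick's list of subgroups of prime power index. The proof also closes a gap in the earlier argument for $p=5$.
\end{abstract}

\section{Introduction}

Let $Z$ be a normal subgroup of a finite group $G$. A $G$-invariant character $\lambda\in\Irr(Z)$ is \emph{fully ramified} in $G$ if only one irreducible character of $G$ lies over it. When this happens for $Z=\Z(G)$, one speaks of a group of \emph{central type}. Confirming a conjecture of Iwahori--Matsumoto, Howlett--Isaacs~\cite{HI} deduced from the classification of finite simple groups (CFSG) that a fully ramified character forces $G/Z$ to be solvable.

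The definition makes equal sense for Brauer characters with respect to a prime $p$, where it leads to the groups of \emph{$p$-central type}. The modular solvability theorem is due to Navarro--Späth--Tiep~\cite[Theorem~A]{NST} for $p\ne 5$. Sambale~\cite[Theorem~1]{Sambale} continued their analysis of a minimal counterexample for $p=5$ and arrived at the following statement.

\begin{Thm}\label{main}
Let $p$ be any prime, $Z$ a normal subgroup of a finite group $G$, and $\lambda\in\IBr(Z)$ a $G$-invariant Brauer character. If $\lambda^G$ is a multiple of some $\phi\in\IBr(G)$, then $G/Z$ is solvable.
\end{Thm}

The purpose of this note is to prove Theorem~\ref{main} from scratch. The hypothesis passes to the Sylow $q$-subgroups for all $q\ne p$, and most of the work is done by a statement on ordinary characters which involves one prime at a time. Let $S$ be a non-abelian simple group with Schur multiplier $\M(S)$. We call a prime $q$ \emph{exceptional} for $S$ if $q$ divides $|\M(S)|$ or $S$ has a subgroup of index $q^n$ with $n\ge2$.

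\begin{Thm}\label{oneprime}
Let $Z\unlhd G$ and let $Q/Z$ be a Sylow $q$-subgroup of $G/Z$. Suppose that some $G$-invariant $\lambda\in\Irr(Z)$ is fully ramified in $Q$. Then $q$ is exceptional for every non-abelian composition factor of $G/Z$ whose order is divisible by $q$.
\end{Thm}

Theorem~\ref{oneprime} is proved in Section~\ref{secSylow}. Apart from the odd order theorem, nothing about simple groups is needed there. In Section~\ref{secmain} we combine it with two standard lists, which leaves only the case where $p=5$ and the socle of $G/Z$ is a power of $A_6$. That case is settled by computing one commutator. No information on the Brauer characters or blocks of any simple group is used.

The idea of looking at Schur multipliers and at solvable subgroups of prime power index is that of \cite{HI}; see also the account by Navarro--Rizo~\cite{NR}. Both papers need the Glauberman correspondence in order to pass to the normalizer of a Sylow subgroup of a normal subgroup. This step costs nothing here, because the hypothesis of Theorem~\ref{oneprime} is inherited by every subgroup containing $Q$. We also regard the characters over $\lambda$ in an abelian chief factor as an affine space. This yields the condition $n\ge2$ above, which disposes of $A_5$ and $\PSL(2,7)$. Transitive affine groups with solvable point stabilizers were studied for other reasons by Byott~\cite{Byott}, also by means of Guralnick's theorem; we do not use his results.

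For $p=5$ we borrow from \cite{Sambale} an abelian subgroup generated by elements of order $8$. It is used there in an order estimate, after showing that only inner automorphisms are induced by the elements which normalize all components. The argument given for the latter claim is incomplete, as we explain at the end of the paper. Our proof does not need the claim.

\section{Sylow subgroups of central type}\label{secSylow}

All groups are finite. We write $\Irr(G|\lambda)$ and $\IBr(G|\lambda)$ for the sets of irreducible (Brauer) characters over $\lambda$, and $G_\theta$ for the stabilizer of a character $\theta$. Let $Z\unlhd G$, let $\lambda\in\Irr(Z)$ be $G$-invariant and $\chi\in\Irr(G|\lambda)$. Then $\chi(1)^2\le|G:Z|\lambda(1)^2$. Equality holds if and only if $\lambda$ is fully ramified in $G$, and in that case $\chi$ vanishes outside $Z$ (see \cite[Lemma~2.29 and Problem~6.3]{Isaacs}). We say that $\lambda$ is \emph{$q$-ramified} in $G$ if it is fully ramified in the preimage of a Sylow $q$-subgroup of $G/Z$.

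The triple $(G,Z,\lambda)$ is called \emph{central} if $Z\le\Z(G)$ and $\lambda$ is faithful; then $Z$ is cyclic. Every character triple is isomorphic to a central one \cite[Theorem~11.28]{Isaacs}. Such an isomorphism preserves $G/Z$ and the number of characters over $\lambda$ in each intermediate subgroup. The same holds for Brauer characters \cite[Theorem~8.28]{Navarro}. In that case the central subgroup is a $p'$-group, so that $\lambda$ becomes an ordinary character.

We begin with three known facts and include their short proofs.

\begin{Lem}\label{clifford}
Let $Z\le N$ be normal subgroups of $G$, let $\lambda\in\IBr(Z)$ be $G$-invariant and $\Omega:=\IBr(N|\lambda)$.
\begin{enumerate}[(i)]
\item If $N/Z$ is abelian, then $\IBr(N/Z)$ acts transitively on $\Omega$ by multiplication. In particular, $|\Omega|$ divides $|N:Z|$.
\item If $\lambda$ is fully ramified in $G$, then $G$ acts transitively on $\Omega$ by conjugation, and each $\theta\in\Omega$ is fully ramified in $G_\theta$.
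\end{enumerate}
The same statements hold for ordinary characters.
\end{Lem}
\begin{proof}
For $\theta\in\Omega$, the character $\theta\cdot(1_Z)^N=(\theta_Z)^N$ is a multiple of $\lambda^N$. In (i), the constituents of $(1_Z)^N$ are the linear characters in $\IBr(N/Z)$, and the claim follows. In (ii), every $\theta\in\Omega$ lies under the unique member of $\IBr(G|\lambda)$ and under no other irreducible Brauer character of $G$. Now apply Clifford's theorem and the Clifford correspondence \cite[Corollary~8.7 and Theorem~8.9]{Navarro}. For ordinary characters take $p\nmid|G|$.
\end{proof}

The ordinary version of the next lemma goes back to DeMeyer--Janusz~\cite{DJ}; for Brauer characters compare \cite{NST}.

\begin{Lem}\label{sylow}
Let $Z\le\Z(G)$ be a $p'$-group and suppose that the Brauer character $\lambda\in\IBr(Z)$ is fully ramified in $G$. Then $\lambda$, as an ordinary character, is $q$-ramified in $G$ for every prime $q\ne p$.
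\end{Lem}
\begin{proof}
Let $Q/Z$ be a Sylow $q$-subgroup of $G/Z$ and $\theta\in\Irr(Q|\lambda)=\IBr(Q|\lambda)$. The Brauer characters $\theta^G$ and $\lambda^G$ are multiples of the same irreducible one. Hence $\theta^G$ vanishes on $Q\setminus Z$, and
\[[(\theta^G)_Q,\theta]=\frac{|G:Q|\,\theta(1)^2}{|Q:Z|}.\]
This is an integer, so $|Q:Z|$ divides $\theta(1)^2$. Thus $\theta(1)^2=|Q:Z|$.
\end{proof}

Let $(G,Z,\lambda)$ be a central triple such that $\lambda$ is $q$-ramified, and let $P$ be a Sylow $q$-subgroup of $G$. The character in $\Irr(PZ|\lambda)$ vanishes outside $Z$, but has no zero on $\Z(P)$. Therefore
\begin{equation}\label{center}
\Z(P)\le Z.
\end{equation}
Recall that a \emph{component} is a subnormal quasisimple subgroup. If $Z\le\Z(G)$, then every non-abelian simple subnormal subgroup $S$ of $G/Z$ has the form $KZ/Z$ for a unique component $K$ of $G$. Moreover, $\Z(K)=K\cap Z$ is a quotient of $\M(S)$. The following is a variant of \cite[Theorem~3.3]{NR}.

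\begin{Lem}\label{component}
Let $P$ be a Sylow $q$-subgroup of $G$ with $\Z(P)\le\Z(G)$. If $q$ divides the order of a component $K$ of $G$, then $q$ divides $|\Z(K)|$.
\end{Lem}
\begin{proof}
The normal closure $E$ of $K$ is a central product of conjugates of $K$, so $\Z(E)$ is generated by conjugates of $\Z(K)$. From $1\ne P\cap E\unlhd P$ we get $1\ne\Z(P)\cap E\le\Z(E)$.
\end{proof}

Below we use twice that the orbit lengths of a subnormal subgroup of a transitive group divide the degree.

\begin{proof}[Proof of Theorem~\ref{oneprime}]
Fix a non-abelian simple group $S$ of order divisible by $q$ such that $q$ is not exceptional for $S$. Suppose that $(G,Z,\lambda)$ satisfies the hypothesis, that $S$ is a composition factor of $G/Z$, and that $|G:Z|$ is minimal with these properties. We may assume that the triple is central. Choose a chief factor $L/J$ of $G$ with $Z\le J$ which is a direct power of $S$. Let $P$ be a Sylow $q$-subgroup of $G$ with $Q=PZ$, and put $R:=P\cap J$. Then $Q\le\N_G(R)$, and $G=J\N_G(R)$ by the Frattini argument. Minimality gives $R\unlhd G$.

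Suppose that $R\le Z$. Then $J=R\times Y$ with $Y:=\pcore_{q'}(J)$ by the Schur--Zassenhaus theorem. So $J/Y$ is central in $G/Y$, and $G/Y$ has a component with simple quotient $S$. Since $PY/Y\cong P$, we can apply Lemma~\ref{component} to $G/Y$ by \eqref{center}. It follows that $q$ divides $|\M(S)|$, a contradiction.

Hence the center of $RZ/Z$ contains a minimal normal subgroup $N/Z$ of $G/Z$. Its dual $V:=\Irr(N/Z)$ is a simple $\FF_qG$-module on which $R$ acts trivially. Let $\theta\in\Omega:=\Irr(N|\lambda)$ and $T:=G_\theta$. By Lemma~\ref{clifford}(ii), $Q$ is transitive on $\Omega$ and $\theta$ is fully ramified in $Q_\theta$. Since $|T:Q_\theta|=|G:Q|$, this means that $\theta$ is $q$-ramified in $T$. By minimality, $S$ is not a composition factor of $T/N$. As $N$ is nilpotent, $S$ is not a composition factor of $T$ either. Let $C\unlhd T$ be the kernel of the action of $G$ on $\Omega$. Then
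\begin{equation}\label{factor}
S\text{ is a composition factor of }G/C,\text{ but not of }C\text{ or }T/C.
\end{equation}
In particular, $|\Omega|>1$. By Lemma~\ref{clifford}(i), the abelian group $V$ is transitive on $\Omega$. The kernel of this action is a proper submodule, so $V$ acts regularly. Thus $\Omega$ is an affine space over $V$, and $G$ acts by affine maps because $(\nu\theta)^g=\nu^g\theta^g$ for $\nu\in V$ and $g\in G$.

The translations in $G/C$ form a submodule of $V$. It is not $V$, since $G/C=V\rtimes(T/C)$ would contradict \eqref{factor}. So it is trivial. As $R$ acts by translations, we obtain $R\le C$. Now the $q'$-group $J/R$ acts on $\Omega$ and fixes the barycenter of any of its orbits. Since $J$ is normal and $G$ is transitive, it follows that $J\le C$.

Identify $S$ with a simple factor of $L/J$. Then $S$ is subnormal in $G/J$, and it acts faithfully on $\Omega$ by \eqref{factor}. Its orbit lengths are powers of $q$. They are all $1$ or $q$, because $q$ is not exceptional. In particular, $q$ is odd. By the odd order theorem, $S$ contains an involution $t$. It fixes a point in each $S$-orbit, and so at least $|\Omega|/q$ points in total. Consequently, the fixed points of $t$ form an affine hyperplane, and $t$ has determinant $-1$ on $V$. This is impossible, as $S$ is perfect.
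\end{proof}

\section{Groups of \texorpdfstring{$p$}{p}-central type}\label{secmain}

The CFSG enters through two results. The first is the table of Schur multipliers (see \cite[Section~6.1]{GLS} or \cite{Atlas}). It shows that if $S$ is a non-abelian simple group and $|\M(S)|$ has two distinct prime divisors, then one of the following holds:
\begin{enumerate}[(M1)]
\item $\M(S)$ is a $\{2,3\}$-group and $S$ is one of
\[A_6,\ A_7,\ \PSL(3,4),\ \PSU(4,3),\ \PSU(6,2),\ \Omega(7,3),\ {}^2E_6(2),\ M_{22},\ Suz,\ Fi_{22}.\]
\item $S$ is $\PSL(n,r)$ or $\PSU(n,r)$ with $n\ge6$, and $|\M(S)|$ divides $r^2-1$.
\end{enumerate}
The second is Guralnick's theorem \cite[Theorem~1]{Guralnick}. If a non-abelian simple group $S$ has a proper subgroup $H$ of prime power index, then one of the following holds:
\begin{enumerate}[(G1)]
\item $S=A_n$ and $H\cong A_{n-1}$.
\item $S=\PSL(n,r)$ and $H$ is the stabilizer of a point or a hyperplane, of index $(r^n-1)/(r-1)$.
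\item $(S,H)$ is $(\PSL(2,11),A_5)$, $(M_{11},M_{10})$, $(M_{23},M_{22})$ or $(\PSU(4,2),C_2^4\rtimes A_5)$.
\end{enumerate}
The next lemma takes the place of \cite[Theorem~2.1]{HI}.

\begin{Lem}\label{simple}
Let $S$ be a non-abelian simple group.
\begin{enumerate}[(i)]
\item If $S\not\cong A_6$, then at least two prime divisors of $|S|$ do not divide $|\M(S)|$.
\item If $S$ has a solvable subgroup of prime power index, then at least two prime divisors of $|S|$ are not exceptional for $S$.
\end{enumerate}
\end{Lem}
\begin{proof}
By Burnside's theorem, $|S|$ has at least three prime divisors.

(i) We may therefore assume (M1) or (M2). In the first case take $5$ and $7$. In the second case take the prime dividing $r$ and an odd prime dividing $r^2+1$.

(ii) It suffices to show that at most one prime is exceptional. By Guralnick's theorem, $S$ is $\PSL(3,3)$, or $\PSL(2,r)$ where $r+1$ is a prime power. This includes $A_5\cong\PSL(2,4)$ and $\PSL(3,2)\cong\PSL(2,7)$. For $A_5$, $\PSL(2,7)$ and $\PSL(3,3)$ we have $|\M(S)|\le2$, and the sets of prime power indices of proper subgroups are $\{5\}$, $\{7,8\}$ and $\{13\}$ respectively. So only $2$ can be exceptional. In the remaining cases $r\ge8$ and $r\notin\{9,11\}$. Then $r+1$ is the only such index, and it is divisible by $|\M(S)|=\gcd(2,r-1)$.
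\end{proof}

To deal with $A_6$ we need one more general observation.

\begin{Lem}\label{coset}
Let $(G,Z,\lambda)$ be a central triple and suppose that $\lambda\in\Irr(Z)$ is fully ramified in $H$, where $Z\le H\le G$. Then every coset $gH$ contains an element $x$ which is not $H$-conjugate to $xz$ for any $z\in Z\setminus\{1\}$.
\end{Lem}
\begin{proof}
Let $e\in\CC Z$ be the idempotent of $\lambda$. Since $\CC He$ is a full matrix algebra, each of its bimodules is a direct sum of copies of $\CC He$. Hence the non-zero bimodule $\CC[HgH]e$ contains an element $f=\sum_{x\in HgH}f_xx\ne0$ which commutes with $H$. The coefficients $f_x$ are constant on $H$-conjugacy classes, so $f_x\ne0$ for some $x\in gH$. For $z\in Z\setminus\{1\}$, the equation $zf=\lambda(z)f$ gives $f_{xz}=\lambda(z)^{-1}f_x\ne f_x$.
\end{proof}

\begin{Prop}\label{A6}
Let $(G,Z,\lambda)$ be a central triple such that the socle of $\overline G:=G/Z$ is a direct product of $m\ge1$ copies of $A_6$. Then $\lambda$ cannot be both $2$-ramified and $3$-ramified in $G$.
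\end{Prop}
\begin{proof}
Assume the contrary, and let $K_1,\ldots,K_m$ be the components of $G$. Since $|\M(A_6)|=6$, Lemma~\ref{component} and \eqref{center} yield $|\Z(K_i)|=6$. We view $S:=\PSL(2,9)\cong A_6$ and $\Aut(S)=\mathrm{P\Gamma L}(2,9)$ as permutation groups on $\FF_9\cup\{\infty\}$. Let $\FF_9^\times=\langle\zeta\rangle$ and define
\[a:u\mapsto\zeta u^3,\qquad b:u\mapsto\zeta^2u,\qquad w:u\mapsto-u^{-1}.\]
Then $b,w\in S$ and $a^2=b^2$. The group $M_{10}=S\langle a\rangle$ has index $2$ in $\Aut(S)$.

\textbf{Step~1:} We may assume that $S^m\le\overline G\le M_{10}\wr\Sym(m)$.\\
Identify $\overline{K_i}$ with $S$ and let $g\in\N_G(K_i)$. We claim that $g$ induces an element of $M_{10}$ on $S$. After multiplying $g$ by an element of $K_i$, we may assume that it normalizes the Sylow $3$-subgroup $U\cong\FF_9$ of $S$ consisting of the translations. Then $g$ induces a map $u\mapsto\zeta^ju^{3^k}+v$, and it acts on the $\FF_3$-space $U$ with determinant $(-1)^{j+k}$. As $3$ divides $|K_i'\cap\Z(K_i)|$, the Sylow $3$-subgroups of $K_i$ are non-abelian by transfer \cite[Satz~IV.2.2]{Huppert}. So taking commutators of preimages defines a non-zero alternating form on $U$, with values in the subgroup of order $3$ of $Z$. This form is preserved by $g$. Hence $j+k$ is even, and the claim follows.

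Now fix such an identification for one component in each $G$-orbit, and transport it to the other components by conjugation with chosen elements of $G$. Since $\overline G$ acts faithfully on its socle, we obtain the required embedding.

\textbf{Step~2:} A subgroup $H$ in which $\lambda$ is fully ramified.\\
From now on only the prime $2$ matters. We factor out $\pcore_{2'}(Z)$ and replace $\lambda$ by its $2$-part. Then $Z$ is a cyclic $2$-group with involution $z$, and each identification $S\to\overline{K_i}$ lifts uniquely to an isomorphism $\SL(2,9)\to K_i$. Let $c_i\in K_i$ be the image of $c:=\operatorname{diag}(\zeta,\zeta^{-1})$. Note that $c$ maps to $b\in S$ and that $c_i^4=z$.

Every automorphism of $S$ lifts uniquely to $\SL(2,9)$. The lifts of $a$, $b$ and $w$ send $c$ to $c^3$, $c$ and $c^{-1}$ respectively. Let $D=\langle a,b,w\rangle$ be the stabilizer of $\{0,\infty\}$ in $M_{10}$, a group of order $16$. Then $d(c)=c^{\kappa(d)}$ defines an epimorphism $\kappa:D\to(\mathbb Z/8\mathbb Z)^\times$ with kernel $\langle b\rangle$ and $\kappa(a)=3$.

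Since $M_{10}=SD$, the subgroup $\overline G\cap(D\wr\Sym(m))$ has odd index $45^m$ in $\overline G$. So it contains $\overline P$ for some Sylow $2$-subgroup $P$ of $G$, and its normal $2$-subgroup $\langle b\rangle^m$ lies in $\overline P$. For $g\in P$ with $\overline g=(d_1,\ldots,d_m)\sigma$ we have
\begin{equation}\label{action}
gc_ig^{-1}=c_{\sigma(i)}^{\kappa(d_{\sigma(i)})}\qquad(i=1,\ldots,m).
\end{equation}
As in \cite{Sambale}, consider the abelian group $A:=\langle c_1,\ldots,c_m\rangle Z\unlhd P$. The $|A:Z|=4^m$ extensions of $\lambda$ to $A$ are obtained by assigning arbitrary primitive eighth roots of unity to $c_1,\ldots,c_m$. Fix such a root $\xi$, and let $\mu$ be the extension with values $(\xi,\ldots,\xi)$. Let $H\le P$ be the preimage of $\overline P\cap\Sym(m)$. Then $A\cap H=Z$, and $P_\mu=AH$ by \eqref{action}. By Lemma~\ref{clifford}(ii), there exists $\psi\in\Irr(AH|\mu)$ with $\psi(1)^2=|AH:A|=|H:Z|$. Since $A$ acts by scalars in the corresponding representation, $\psi_H$ is irreducible. Hence $\lambda$ is fully ramified in $H$.

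\textbf{Step~3:} The contradiction.\\
Again by Lemma~\ref{clifford}(ii), there is some $g\in P$ such that the character $y\mapsto\mu(gyg^{-1})$ of $A$ has values $(\xi^3,\xi,\ldots,\xi)$. By \eqref{action}, one entry $d_i$ of $\overline g$ lies in $\langle b\rangle a$ and all the others lie in $\langle b\rangle$. After multiplying $g$ by an element of $A$ and renumbering the components, we have $\overline g\in(a,1,\ldots,1)\Sym(m)$. Choose $x\in gH$ as in Lemma~\ref{coset}. Then
\[\overline x=(a,1,\ldots,1)\sigma\]
for some $\sigma\in\Sym(m)$. Let $I$ be the $\langle\sigma\rangle$-orbit of $1$, let $l:=|I|$ and put $t:=\prod_{i\in I}c_i^2\in A$. By \eqref{action},
\[xtx^{-1}=tc_1^4=tz.\]
The element $\overline x^{2l}$ has entry $a^2=b^2$ at the positions in $I$ and entry $1$ elsewhere. In other words, $\overline x^{2l}=\overline t\sigma^{2l}$. Therefore $h:=t^{-1}x^{2l}$ lies in $H$. But $hxh^{-1}=t^{-1}xt=xz$, contrary to the choice of $x$.
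\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose a counterexample with $|G:Z|$ as small as possible. We may assume that $Z$ is a central $p'$-subgroup and that $\lambda$ is faithful. By Lemma~\ref{sylow}, $\lambda$ is $q$-ramified in $G$ for all primes $q\ne p$.

Suppose that $G/Z$ has an abelian minimal normal subgroup $N/Z$. Let $\theta\in\IBr(N|\lambda)$ and $T:=G_\theta$. By Lemma~\ref{clifford}, $|G:T|$ is a prime power and $\theta$ is fully ramified in $T$. By minimality $T/N$ is solvable, and hence so is $T$. Let $S=X/Y$ be a non-abelian composition factor of $G$, where $X$ is subnormal in $G$. Since $|X:X\cap T|$ divides $|G:T|$, the solvable subgroup $(X\cap T)Y/Y$ has prime power index in $S$. Lemma~\ref{simple}(ii) provides a prime divisor $q\ne p$ of $|S|$ which is not exceptional for $S$. This contradicts Theorem~\ref{oneprime}.

Thus the socle of $G/Z$ is a direct product of non-abelian simple groups. Let $S$ be any one of them. By \eqref{center} and Lemma~\ref{component}, every prime divisor $q\ne p$ of $|S|$ divides $|\M(S)|$. Lemma~\ref{simple}(i) gives $S\cong A_6$, and $p=5$ because $|\M(A_6)|=6$. Now $\lambda$ is both $2$-ramified and $3$-ramified, which is excluded by Proposition~\ref{A6}.
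\end{proof}

We finish with the gap mentioned in the introduction. In the proof of \cite[Theorem~1]{Sambale} (we refer to the arXiv version), an element $g$ normalizes all components $K_i\cong6.A_6$ and satisfies $g^2\in t_1\cdots t_mZ$ with $t_i\in K_i$. It is inferred that $g$ centralizes $t_1$, and from this that $g$ induces an inner automorphism on $K_1$. In a central product, however, one only obtains $[g,t_1]\in\Z(K_1)$, and this commutator can be non-trivial.

For an example, let $\alpha$ be the lift of the automorphism $a$ above to $K:=6.A_6$. The computations in Steps~1 and 2 show that $\alpha$ centralizes $\Z(K)$, that $\alpha^2$ is conjugation by an element $t$ of order $4$, and that $\alpha(t)=tz$, where $z$ is the central involution. Form the central product $K*K$ with the two centers identified, and let $t_1,t_2$ be the two copies of $t$. The automorphism $(\alpha,\alpha)$ fixes $t_1t_2$, and its square is conjugation by $t_1t_2$. By the theory of cyclic extensions \cite[Theorem~15.3.1]{Hall}, there is a group $(K*K)\langle g\rangle$ in which $g$ acts as $(\alpha,\alpha)$ and $g^2=t_1t_2$. Here $g$ centralizes $\Z(K)$, normalizes both components and induces an outer automorphism on each. Proposition~\ref{A6} makes no assumption that rules out such elements.

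\end{document}
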